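\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\HH}{\mathcal H}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dom}{\trianglelefteqslant}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Schur's $P$-functions and decomposition numbers]{Schur's $P$-functions and decomposition numbers\\ in quantum characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

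\begin{abstract}
We prove that Schur's $P$-functions are characters of projective modules for the Hecke algebra of the symmetric group at $q=-1$. This holds in characteristic zero and, in odd characteristic $p$, in every block of weight less than $p$. It bounds every decomposition number of such a block by a count of tableaux which is independent of the field. We deduce a vanishing criterion in terms of diagonal hooks, a bound on each column of the adjustment matrix which depends only on the number of rows of its label, and the order of growth of the largest decomposition number.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field of characteristic $p\geq0$, and consider the Hecke algebra of the symmetric group $\Sym_n$ over $\Bbbk$ in quantum characteristic $e$. The central problem in its representation theory is to understand the \emph{decomposition numbers} $d_{\la\mu}=[S^\la:D^\mu]$.

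For $p=0$ these are computed by a recursive algorithm \cite{LLT,Ariki}, from which it is hard to read off their size or whether they vanish. James conjectured that the same answer holds in blocks of weight less than $p$ \cite{James}. This conjecture is false \cite{Wil,Speyer,GLTV}, so that statements in this range cannot simply be imported from characteristic zero.

The closed formulas which hold in positive characteristic concern special pairs of partitions. Kleshchev treated partitions which differ by one node \cite{Kle}, and Tan and Teo treated those which differ by nodes of one residue \cite{TT}. Bowman and Speyer extended these formulas to diagrammatic Cherednik algebras with $e\geq3$ \cite{BS}. For arbitrary pairs, the upper bounds known to us come from Kostka numbers, from ladder tableaux, or from the Jantzen sum formula. They are very weak when $\mu$ has long rows. For $\mu=(n)$, for instance, the Kostka bound is the dimension of $S^\la$, which can be as large as $(n!)^{1/2-o(1)}$.

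In this paper we take $e=2$ and prove a combinatorial bound for \emph{all} pairs $\la,\mu$. The simple modules are labelled by strict partitions, and so are Schur's $P$-functions
\[
P_\mu=\sum_\la g_{\mu\la}\,s_\la .
\]
The coefficients $g_{\mu\la}$ are counted by Stembridge's tableau rule \cite{Stem}. Our main result, Theorem \ref{main}, says that the component of $P_\mu$ in a block of weight $w$ is the character of a projective module, provided that $p=0$ or $p>\max(w,2)$. In other words, Stembridge's matrix is the product of the decomposition matrix and a matrix of non-negative integers. In particular,
\[
d_{\la\mu}\leq g_{\mu\la}.
\]
The condition $p>w$ cannot be weakened, see Remark \ref{sharp}.

This has several consequences for such blocks. Every composition factor of $S^\la$ is labelled by a partition which is dominated by the sequence of diagonal hook lengths of $\la$ (Corollary \ref{hooks}). If $\mu$ has $k$ rows, then the entries in column $\mu$ of the adjustment matrix sum to at most $2^{k(3k-1)/2}$, whatever the values of $n$ and $p$ (Corollary \ref{rows}). All Cartan invariants are at most $2^{n-1}$, and the dimension of $D^\mu$ is at least the number of standard shifted $\mu$-tableaux (Theorem \ref{cartan}). If $p=0$, or if $p$ is odd and $n<2p$, then the largest decomposition number is $\exp(\Theta(n))$ (Theorem \ref{order}). An exponential upper bound also follows for cyclotomic Hecke algebras of any fixed level (Corollary \ref{cyclo}).

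It is well known that the projective characters and the $P$-functions span the same subring of the symmetric functions, see \cite{LLT}; compare also the discussion of spin characters in \cite[Section 8]{LT}. To our knowledge the positivity of the transition matrix is new, even for $p=0$. The proof is short. The $P$-functions are, up to powers of $2$, the characters obtained by restriction from Olshanski's Hecke--Clifford algebra \cite{Ol}. We show that this algebra contains an element whose norm is invertible on the block, and apply Higman's criterion. Norms were used to study relative projectivity for Hecke algebras by Jones and Du \cite{Jones,Du}, and Lemma \ref{unit} is an explicit form of a special case of Whitley's theorem on vertices of blocks \cite{Whit}. The new ingredient is the use of the identity in Lemma \ref{key}.

We do not obtain such bounds for $e\geq3$, nor for blocks of weight at least $p$. Remark \ref{ethree} shows that the answer must take a different form for $e=3$.

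Sections \ref{sec:hecke} and \ref{sec:P} collect what we need about Hecke algebras and $P$-functions. Section \ref{sec:HC} proves the structural result, that restrictions from the Hecke--Clifford algebra are projective. Section \ref{sec:dec} turns this into statements about decomposition numbers, and Section \ref{sec:growth} concerns their growth.

\section{The Hecke algebra in quantum characteristic two}\label{sec:hecke}

In this section we fix our notation and recall the theory of norms. We assume throughout the paper that $p\neq2$.

\subsection{Combinatorial preliminaries}
We write $\ell(\la)$ for the number of rows of a partition $\la$, and $\dom$ for the dominance order. A partition is \emph{strict} if its non-zero parts are distinct. We let $f^\la$ be the number of standard $\la$-tableaux. For strict $\mu$, we let $g^\mu$ be the number of standard shifted $\mu$-tableaux. We let
\[
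h(\la)=(h_1,h_2,\dots)
\]
be the partition whose $i$th part is the hook length of the node $(i,i)$ of $\la$.

The $2$-cores are the staircases $(k,k-1,\dots,1)$ for $k\geq0$. A partition of $n$ with $2$-core $\kappa$ has \emph{weight} $(n-|\kappa|)/2$.

\subsection{Specht modules and projective characters}
Let $A$ be a commutative ring with a unit $v$. The Hecke algebra $\HH_{n,A}$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-v)(T_i+1)=0$. It has the standard basis $\{T_x\mid x\in\Sym_n\}$. We write $\HH_n$ for this algebra when $A=\Bbbk$ and $v=-1$.

We use the conventions of Dipper and James; the following facts can be found, up to conjugation of partitions, in \cite{Mathas}. There is a Specht module $S^\la$ of dimension $f^\la$ for each partition $\la$ of $n$, and each $T_i$ acts on $S^{(n)}$ as $v$. The simple $\HH_n$-modules $D^\mu$ are labelled by the strict partitions of $n$. The decomposition numbers depend on $\Bbbk$ only through $p$, and
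\begin{equation}\label{tri}
d_{\mu\mu}=1,\qquad d_{\la\mu}=0\ \text{ unless }\la\dom\mu .
\end{equation}
Two Specht modules lie in the same block if and only if their labels have the same $2$-core. We identify a block with its set of partitions.

\begin{defn}
A block of $\HH_n$ of weight $w$ is \emph{in the James range} if $p=0$ or $w<p$.
\end{defn}

Every block is in the James range if $p=0$ or $n<2p$.

Let $R^\mu$ be the projective cover of $D^\mu$. We record its character as the symmetric function
\[
\Phi_\mu=\sum_\la d_{\la\mu}s_\la .
\]
Let $\langle\ ,\ \rangle$ be the inner product for which the Schur functions are orthonormal, with norm $\|\cdot\|$. The Cartan invariants are $c_{\mu\nu}=\langle\Phi_\mu,\Phi_\nu\rangle$, and $\dim R^\mu=\sum_\la d_{\la\mu}f^\la$.

We shall work over a modular system. Take a finite extension of $\QQ(v)$ which is large enough for Proposition \ref{sergeev} below. It contains a discrete valuation ring which dominates the localisation of $\ZZ[v^{\pm1}]$ at the prime ideal $(p,v+1)$. Let $\OO$ be the completion of this ring and $K$ its field of fractions. We may assume that $\Bbbk$ is the residue field of $\OO$.

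The algebra $\HH_{n,K}$ is split semisimple, with simple modules $S^\la_K$ and characters $\chi^\la$. For an $\HH_{n,K}$-module $U$ we put $\ch U=\sum_\la[U:S_K^\la]s_\la$. A \emph{lattice} is a module which is free of finite rank over $\OO$. By Brauer reciprocity,
\begin{equation}\label{recip}
\ch(K\otimes M)\in\sum_\nu\ZZ_{\geq0}\,\Phi_\nu\qquad\text{for every projective $\HH_{n,\OO}$-lattice $M$.}
\end{equation}

\subsection{Norms}\label{norms}
Put $T_x^\vee=v^{-\operatorname{len}(x)}T_{x^{-1}}$, where $\operatorname{len}$ is the Coxeter length. Let $E$ be an algebra equipped with a homomorphism from $\HH_{n,\OO}$. For a standard Young subgroup $W\leq\Sym_n$ and $a\in E$, we define
\[
N_W(a)=\sum_{x\in W}T_x\,a\,T_x^\vee ,
\]
and we write $N=N_{\Sym_n}$. If $d$ runs over the minimal left coset representatives of $W$ in $\Sym_n$, then
\begin{equation}\label{trans}
N(a)=\sum_dT_d\,N_W(a)\,T_d^\vee .
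\end{equation}

The bases $\{T_x\}$ and $\{T^\vee_x\}$ are dual with respect to the usual symmetrising form. We need the following standard facts about symmetric algebras, see \cite[Chapters 7 and 10]{GP}.

\begin{enumerate}
\item[(N1)] (Higman's criterion, in the form due to Gasch\"utz and Ikeda.) Let $M$ be an $\HH_{n,\OO}$-lattice. If $N(f)$ is invertible for some $f\in\End_\OO(M)$, then $M$ is projective.
\item[(N2)] For $a\in\HH_{n,K}$, the element $N(a)$ is central and acts on $S^\la_K$ as $\sigma_\la\chi^\la(a)$. Up to a power of $v$, the Schur element $\sigma_\la$ is the product of the polynomials $[h]=1+v+\dots+v^{h-1}$ over the hook lengths $h$ of $\la$.
\item[(N3)] If $\rho$ is a matrix representation affording $\chi^\la$, then $\sigma_\la^{-1}\sum_x\rho(T_x)_{11}T_x^\vee$ is an idempotent. It has rank one on $S_K^\la$ and annihilates the other simple modules.
\end{enumerate}

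\section{Schur's $P$-functions}\label{sec:P}

In this section we recall the properties of $P$-functions that we need from \cite[Chapter III, Sections 2 and 8]{Mac} and \cite{Stem}, and draw three consequences. We write $\mathsf p_\rho$ for the power sums, so that $\langle\mathsf p_\rho,\mathsf p_\rho\rangle=z_\rho$.

\begin{enumerate}
\item[(P1)] The functions $P_\mu$, for $\mu$ strict, form a basis of $\QQ[\mathsf p_1,\mathsf p_3,\mathsf p_5,\dots]$. For the inner product on this ring given by $(\mathsf p_\rho,\mathsf p_\tau)=2^{-\ell(\rho)}z_\rho\delta_{\rho\tau}$, we have $(P_\mu,P_\nu)=2^{-\ell(\mu)}\delta_{\mu\nu}$.
\item[(P2)] The coefficients in $P_\mu=\sum_\la g_{\mu\la}s_\la$ are non-negative integers; they count the marked tableaux of shape $\la$ and content $\mu$ described in \cite[Theorem 9.3]{Stem}. We have $g_{\mu\mu}=1$, and $g_{\mu\la}=0$ unless $\la\dom\mu$.
\item[(P3)] The function $P_{(r)}$ is the sum of the $s_\la$ over the hook partitions $\la$ of $r$. Equivalently, $2P_{(r)}=\sum_{i=0}^r s_{(i)}s_{(1^{r-i})}$.
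\item[(P4)] By the Pieri rule, $P_{(\mu_1)}P_{(\mu_2)}\cdots$ is a non-negative combination of $P$-functions in which $P_\mu$ occurs. The same rule gives $\mathsf p_1^n=\sum_\mu g^\mu P_\mu$.
\item[(P5)] If $\ell(\mu)=k\leq r$, then
\[
P_\mu(x_1,\dots,x_r)=\sum_{u\in\Sym_r/\Sym_{r-k}}u\Bigg(x^\mu\prod_{i=1}^k\prod_{j=i+1}^r\frac{x_i+x_j}{x_i-x_j}\Bigg),
\]
where $\Sym_{r-k}$ permutes the last $r-k$ variables.
\end{enumerate}

\begin{lem}\label{Pfacts}
Let $\mu$ be a strict partition of $n$ with $k$ rows.
\begin{enumerate}
\item If $g_{\mu\la}\neq0$, then $\mu\dom h(\la)$.
\item For $r\geq k$ we have $\sum_{\ell(\la)\leq r}g_{\mu\la}\leq2^{kr-k(k+1)/2}$.
\item For real numbers $t_\nu$, indexed by the strict partitions of $n$, we have
\[
\Big\|\sum_\nu t_\nu P_\nu\Big\|^2\leq\sum_\nu2^{n-\ell(\nu)}t_\nu^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (P2) and (P4), $s_\la$ occurs in $P_{(\mu_1)}\cdots P_{(\mu_k)}$. Let $j\leq k$. By the Littlewood--Richardson rule, $\la$ contains a partition $\tau$ such that $s_\tau$ occurs in $P_{(\mu_1)}\cdots P_{(\mu_j)}$. By (P3), we can build $\tau$ from the empty partition by adding $j$ horizontal strips and then $j$ vertical strips. Hence $\tau_{j+1}\leq j$, and $\tau$ lies in the union of the first $j$ diagonal hooks of $\la$. This gives $\mu_1+\dots+\mu_j\leq h_1+\dots+h_j$.

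(2) The polynomial $F=x^\mu\prod_{i\leq k}\prod_{j>i}(x_i+x_j)$ is a sum of $2^{kr-k(k+1)/2}$ monomials, counted with repetition, and it is symmetric in the last $r-k$ variables. Multiplying (P5) by the Vandermonde determinant gives
\[
P_\mu(x_1,\dots,x_r)\prod_{i<j}(x_i-x_j)=\sum_{u\in\Sym_r}\operatorname{sgn}(u)\,u\Big(F\prod_{j>k}x_j^{r-j}\Big).
\]
Each monomial of $F$ therefore contributes either $0$ or $\pm s_\la(x_1,\dots,x_r)$, for a single $\la$, to $P_\mu(x_1,\dots,x_r)$. The Schur polynomials with at most $r$ rows are linearly independent, and the bound follows.

(3) The power sums are orthogonal for both inner products, and $\ell(\rho)\leq n$ in degree $n$. So $\|f\|^2\leq2^n(f,f)$ for $f=\sum_\nu t_\nu P_\nu$. Now apply (P1).
\end{proof}

\section{Restriction from the Hecke--Clifford algebra}\label{sec:HC}

In this section we prove that every lattice over the Hecke--Clifford algebra is projective over the blocks of the Hecke algebra which lie in the James range.

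\subsection{The Hecke--Clifford algebra}

\begin{defn}[\cite{Ol}]
The \emph{Hecke--Clifford algebra} $\HC_{n,A}$ is generated by elements $T_1,\dots,T_{n-1}$, which satisfy the relations of $\HH_{n,A}$, and elements $c_1,\dots,c_n$, which satisfy
\[
c_i^2=1,\qquad c_ic_j=-c_jc_i\ \ (i\neq j),\qquad T_ic_i=c_{i+1}T_i,\qquad T_ic_j=c_jT_i\ \ (j\neq i,i+1).
\]
\end{defn}

We regard this as an ordinary algebra and ignore its $\ZZ/2\ZZ$-grading. Since $c_{i+1}=T_ic_iT_i^{-1}$ and $vT_i^{-1}=T_i-(v-1)$, we also have
\begin{equation}\label{other}
T_ic_{i+1}=c_iT_i+(v-1)(c_{i+1}-c_i).
\end{equation}
The $2^nn!$ elements $T_xc_{i_1}\cdots c_{i_r}$ with $i_1<\dots<i_r$ therefore span $\HC_{n,A}$. They form a basis for $A=\QQ[v^{\pm1}]$, see \cite{Ol,WW}. At $v=1$ we obtain the Sergeev algebra, the semidirect product of a Clifford algebra with $\Sym_n$. The following is a known consequence of Sergeev's character formula; see \cite{WW} for the characters at generic $v$.

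\begin{prop}\label{sergeev}
For each strict partition $\mu$ of $n$ there is an $\HC_{n,K}$-module $U^\mu$, defined over a finite extension of $\QQ(v)$, whose restriction to $\HH_{n,K}$ satisfies $\ch U^\mu=2^{\lceil\ell(\mu)/2\rceil}P_\mu$.
\end{prop}

\begin{proof}
The Sergeev algebra over $\overline\QQ$ is semisimple. By \cite{Ser}, it has a simple supermodule whose restriction to $\Sym_n$ has Frobenius characteristic $2^{\lceil\ell(\mu)/2\rceil}P_\mu$. By Tits' deformation theorem \cite[Theorem 7.4.6]{GP}, the character of this module is the specialisation at $v=1$ of the character of a module $U^\mu$ defined over a finite extension of $\QQ(v)$. The characters $\chi^\la$ specialise to the irreducible characters of $\Sym_n$, which are linearly independent. So the multiplicities in the restriction are unchanged by the specialisation.
\end{proof}

\subsection{Two norm calculations}
The first calculation takes place in rank two. Inside $\HH_{2,\OO}$ no norm is invertible, because both Schur elements are divisible by $1+v$. With the Clifford generators available, the factor $1+v$ is replaced by $1-v$.

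\begin{lem}\label{key}
Let $W\leq\Sym_n$ be generated by the transposition $(i,i+1)$. In $\HC_{n,\OO}$ we have
\[
N_W(c_ic_{i+1})=(1-v^{-1})T_i .
\]
Hence the element $y_i=(1-v^{-1})^{-1}c_ic_{i+1}T_i^{-1}$ lies in $\HC_{n,\OO}$ and satisfies $N_W(y_i)=1$.
\end{lem}

\begin{proof}
Write $T=T_i$, $c=c_i$ and $c'=c_{i+1}$. By \eqref{other},
\[
Tcc'=c'Tc'=c'cT+(v-1)(1-c'c).
\]
Multiply on the right by $T$ and use $T^2=(v-1)T+v$. The terms in $c'cT$ cancel, leaving
\[
Tcc'T=v\,c'c+(v-1)T .
\]
Therefore $N_W(cc')=cc'+v^{-1}Tcc'T=(1-v^{-1})T$.

The scalar $1-v^{-1}$ has residue $2$, so it is a unit of $\OO$. Finally, $N_W(aT^{-1})=N_W(a)T^{-1}$ for all $a$.
\end{proof}

Now fix a block $B$ with $2$-core $\kappa$ and weight $w$. Put $m=|\kappa|=n-2w$, and let $1_B$ be the corresponding block idempotent of $\HH_{n,\OO}$. Consider the Young subgroup
\[
W=\Sym_m\times W_1\times\dots\times W_w,
\]
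where $W_j$ is generated by the transposition $(m+2j-1,m+2j)$.

If $h$ is odd, then $[h]$ has residue $1$. All hook lengths of $\kappa$ are odd, so $\sigma_\kappa$ is a unit of $\OO$. Applying (N3) to the Specht lattice for $\kappa$, we obtain an idempotent $\varepsilon\in\HH_{m,\OO}$ which has rank one on $S^\kappa_K$ and annihilates the other simple $\HH_{m,K}$-modules. We define
\[
z=\sum_dT_d\,N_{\Sym_m}(\varepsilon)\,T_d^\vee\in\HH_{n,\OO},
\]
where $d$ runs over the minimal left coset representatives of $W$ in $\Sym_n$.

\begin{lem}\label{unit}
The element $z$ is central. If $B$ is in the James range, then $z1_B$ is invertible in $\HH_{n,\OO}1_B$.
\end{lem}

\begin{proof}
By (N2) in rank two, the Hecke algebra of $W_j$ over $K$ contains an element $a_j$ with $N_{W_j}(a_j)=1$. This element acts on $S_K^{(2)}$ as $(1+v)^{-1}$.

Put $a=\varepsilon a_1\cdots a_w\in\HH_{n,K}$. Then $N_W(a)=N_{\Sym_m}(\varepsilon)$, and so $z=N(a)$ by \eqref{trans}. By (N2), the element $z$ is central and acts on $S_K^\la$ as $\sigma_\la\chi^\la(a)$.

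We evaluate this scalar for the partition $\la\in B$ obtained by adding $2w$ nodes to the first row of $\kappa$. The skew shape $\la/\kappa$ is a single row. By the Littlewood--Richardson rule, $\varepsilon S^\la_K$ is one-dimensional, and each of $T_{m+1},\dots,T_{n-1}$ acts on it as $v$. Hence $\chi^\la(a)=(1+v)^{-w}$.

The $2w$ added nodes have hook lengths $1,2,\dots,2w$, and all other hook lengths of $\la$ are odd. Up to a unit of $\OO$, the element $z$ therefore acts on $S^\la_K$ as
\[
\prod_{j=1}^w\frac{[2j]}{1+v}=\prod_{j=1}^w\big(1+v^2+\dots+v^{2j-2}\big).
\]
This has residue $w!$, which is non-zero when $B$ is in the James range.

The centre of $\HH_{n,\OO}1_B$ is a local ring. Its action on $S^\la_K$ defines a surjection onto $\OO$ which takes $z1_B$ to a unit. So $z1_B$ lies outside the maximal ideal, and is invertible.
\end{proof}

\subsection{The projectivity theorem}

\begin{thm}\label{proj}
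Let $B$ be a block in the James range. For every $\HC_{n,\OO}$-lattice $M$, the $\HH_{n,\OO}$-lattice $1_BM$ is projective.
\end{thm}

\begin{proof}
With the notation above, put
\[
f=\varepsilon\,y_{m+1}\,y_{m+3}\cdots y_{n-1}\in\HC_{n,\OO}.
\]
The element $y_{m+2j-1}$ commutes with the Hecke algebras of $\Sym_m$ and of $W_{j'}$ for $j'\neq j$. The element $\varepsilon$ commutes with the Hecke algebra of each $W_j$. By Lemma \ref{key} we obtain
\[
N_W(f)=N_{\Sym_m}(\varepsilon)\prod_{j=1}^wN_{W_j}(y_{m+2j-1})=N_{\Sym_m}(\varepsilon).
\]
So $N(f)=z$, by \eqref{trans}.

Let $f'\in\End_\OO(1_BM)$ be given by the action of $1_Bf$. Since $1_B$ commutes with every $T_x$, the endomorphism $N(f')$ is given by the action of $1_BN(f)=z1_B$. This is invertible by Lemma \ref{unit}, and (N1) shows that $1_BM$ is projective.
\end{proof}

\section{Decomposition numbers}\label{sec:dec}

\subsection{A factorisation of Stembridge's matrix}
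We can now prove our main result.

\begin{thm}\label{main}
Let $B$ be a block of $\HH_n$ in the James range, and let $\mu$ be any strict partition of $n$. There are non-negative integers $b_{\mu\nu}$, indexed by the strict partitions $\nu\in B$, such that
\[
\sum_{\la\in B}g_{\mu\la}s_\la=\sum_{\nu\in B}b_{\mu\nu}\Phi_\nu .
\]
We have $b_{\mu\nu}=0$ unless $\nu\dom\mu$. If $\mu\in B$, then $b_{\mu\mu}=1$, and so
\[
d_{\la\mu}\leq g_{\mu\la}\qquad\text{for all partitions $\la$ of $n$.}
\]
\end{thm}

\begin{proof}
The algebra $\HC_{n,\OO}$ is finitely generated as an $\OO$-module. A $K$-basis of $U^\mu$ therefore generates an $\HC_{n,\OO}$-lattice $M$ with $K\otimes M=U^\mu$. By Theorem \ref{proj}, $1_BM$ is projective. Proposition \ref{sergeev} and \eqref{recip} now give non-negative rational numbers $b_{\mu\nu}$ such that
\begin{equation}\label{factor}
g_{\mu\la}=\sum_{\nu\in B}b_{\mu\nu}d_{\la\nu}\qquad\text{for all }\la\in B.
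\end{equation}

Restrict \eqref{factor} to strict $\la$. The matrix $(d_{\la\nu})$ is then unitriangular by \eqref{tri}, so the $b_{\mu\nu}$ are integers.

Taking $\la=\nu$ in \eqref{factor} gives $b_{\mu\nu}\leq g_{\mu\nu}$, so $b_{\mu\nu}=0$ unless $\nu\dom\mu$. If $\mu\in B$, take $\la=\mu$. A non-zero term on the right then requires $\mu\dom\nu\dom\mu$, and hence $b_{\mu\mu}=g_{\mu\mu}=1$. The inequality follows from \eqref{factor} for $\la\in B$, and it is trivial for $\la\notin B$.
\end{proof}

\begin{eg}
Let $n=6$ and $p=0$. There is a block of weight $3$, and a simple block containing $(3,2,1)$. From the tables in \cite{James}, $\Phi_{(6)}$ is the sum of the six hook Schur functions, and
\begin{align*}
\Phi_{(5,1)}&=s_{(5,1)}+s_{(4,2)}+s_{(4,1^2)}+s_{(3,1^3)}+s_{(2^2,1^2)}+s_{(2,1^4)},\\
\Phi_{(4,2)}&=s_{(4,2)}+s_{(4,1^2)}+s_{(3^2)}+s_{(3,1^3)}+s_{(2^3)}+s_{(2^2,1^2)}.
\end{align*}
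The expansions in Theorem \ref{main} are
\begin{align*}
P_{(6)}&=\Phi_{(6)},& P_{(5,1)}&=\Phi_{(5,1)}+\Phi_{(3,2,1)},\\
P_{(4,2)}&=\Phi_{(4,2)}+2\Phi_{(3,2,1)},& P_{(3,2,1)}&=\Phi_{(3,2,1)} .
\end{align*}
In this case $d_{\la\mu}=g_{\mu\la}$ whenever $\la$ and $\mu$ lie in the same block. Equality does not always hold: for $\la=(4,2,1)$ and $\mu=(5,2)$ we have $d_{\la\mu}=1$ and $g_{\mu\la}=2$.
\end{eg}

\subsection{Diagonal hooks}
By \eqref{tri}, the labels of the composition factors of $S^\la$ are bounded below in the dominance order. Theorem \ref{main} and Lemma \ref{Pfacts}(1) bound them above.

\begin{cor}\label{hooks}
Suppose that $\la$ lies in a block in the James range. If $d_{\la\mu}\neq0$, then
\[
\la\dom\mu\dom h(\la).
\]
In particular, $\la$ has at most $\ell(\mu)$ diagonal nodes.
\end{cor}

\begin{eg}\label{trivial}
Suppose that $p=0$ or $n<2p$. We determine the column of the trivial module: $d_{\la,(n)}=1$ if $\la$ is a hook with the same $2$-core as $(n)$, and $d_{\la,(n)}=0$ otherwise.

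By Corollary \ref{hooks}, we have $\Phi_{(n)}=\sum_{b=0}^{n-1}t_b\,s_{(n-b,1^b)}$ for some integers $t_b$, with $t_0=1$. By Theorem \ref{main}, the $\Phi_\nu$ and the $P_\nu$ have the same span, so no even power sum appears in $\Phi_{(n)}$. The Murnaghan--Nakayama rule for $\mathsf p_2$ now gives $t_b=t_{b+2}$ for $0\leq b\leq n-3$.

If $n$ is odd, then the hooks with $b$ odd lie in a different block, and we are done. If $n$ is even, then the rule for $\mathsf p_n$ gives $\sum_b(-1)^bt_b=0$, and so every $t_b$ equals $1$.
\end{eg}

\begin{rmk}\label{sharp}
Theorem \ref{main} and Corollary \ref{hooks} fail in weight $p$, for every odd prime $p$. Let $n=2p+1$, and consider the complex Hecke algebra at a primitive $2p$th root of unity. The partitions $(n)$ and $(n-2,2)$ label adjacent vertices of the Brauer tree of a block of weight one. So the trivial module is a composition factor of $S^{(n-2,2)}$. This root of unity reduces to $-1$ in characteristic $p$, and hence $d_{(n-2,2),(n)}\neq0$ for $\HH_n$. But $(n-2,2)$ is not a hook.
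\end{rmk}

\begin{rmk}\label{ethree}
For $e=3$, the number of diagonal nodes of $\la$ cannot be bounded in terms of $\ell(\mu)$, even when $p=0$. In this case the projective characters lie in the ring generated by the $\mathsf p_i$ with $3\nmid i$ \cite{LLT,Ariki}. Viewed as characters of $\Sym_n$, they vanish on $3$-cycles. The character labelled by $\la$ has on a $3$-cycle the sign of
\[
\sum_{(i,j)\in\la}(j-i)^2-\binom n2 .
\]
This is positive for large $n$ if $\la$ has a bounded number of diagonal nodes. So for large $n$ every projective character has a constituent with many diagonal nodes.
\end{rmk}

\subsection{Adjustment matrices}
Let $d^0_{\la\nu}$ denote the decomposition numbers in characteristic zero. Recall that there are non-negative integers $\alpha_{\nu\mu}$, the entries of the \emph{adjustment matrix}, such that $d_{\la\mu}=\sum_\nu d^0_{\la\nu}\alpha_{\nu\mu}$. James's conjecture predicted that $\alpha_{\nu\mu}=\delta_{\nu\mu}$ in the James range. The next result limits how badly this can fail. Neither bound depends on $n$, on $p$, or on the lengths of the rows of $\mu$.

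\begin{cor}\label{rows}
Let $\mu$ be a strict partition with $k$ rows which lies in a block in the James range.
\begin{enumerate}
\item For $r\geq k$ we have $\sum_{\ell(\la)\leq r}d_{\la\mu}\leq2^{kr-k(k+1)/2}$.
\item We have $\alpha_{\nu\mu}=0$ unless $\ell(\nu)\leq2k$, and $\sum_\nu\alpha_{\nu\mu}\leq2^{k(3k-1)/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{main} and Lemma \ref{Pfacts}(2).

For (2), note that $\alpha_{\nu\mu}\leq d_{\nu\mu}$, because $d^0_{\nu\nu}=1$. If $d_{\nu\mu}\neq0$, then $\nu_{k+1}\leq k$ by Corollary \ref{hooks}. Since $\nu$ is strict, it has at most $2k$ rows. Now apply (1) with $r=2k$.
\end{proof}

\section{Growth of decomposition numbers}\label{sec:growth}

In this section we use the orthogonality of the $P$-functions to bound Cartan invariants and dimensions. We then determine the order of growth of the decomposition numbers.

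\subsection{Cartan invariants and dimensions}

\begin{thm}\label{cartan}
Let $B$ be a block of $\HH_n$ in the James range, with $n\geq1$, and let $\mu\in B$ be strict.
\begin{enumerate}
\item We have $c_{\mu\mu}=\sum_\la d_{\la\mu}^2\leq2^{n-\ell(\mu)}$.
\item Every eigenvalue, and hence every entry, of the Cartan matrix of $B$ is at most $2^{n-1}$.
\item We have $g^\mu\leq\dim D^\mu\leq\dim R^\mu\leq2^{n-\ell(\mu)}g^\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t_\nu\geq0$ for the strict partitions $\nu\in B$. By Theorem \ref{main} and Lemma \ref{Pfacts}(3),
\[
\sum_{\nu,\nu'}c_{\nu\nu'}t_\nu t_{\nu'}=\Big\|\sum_\nu t_\nu\Phi_\nu\Big\|^2\leq\Big\|\sum_\nu t_\nu P_\nu\Big\|^2\leq\sum_\nu2^{n-\ell(\nu)}t_\nu^2 .
\]
This gives (1). It also gives (2), since the largest eigenvalue of a symmetric matrix with non-negative entries has a non-negative eigenvector.

For (3), we first use Theorem \ref{main}, (P1) and (P4) to obtain
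\[
\dim R^\mu=\langle\Phi_\mu,\mathsf p_1^n\rangle\leq\langle P_\mu,\mathsf p_1^n\rangle=2^n(P_\mu,\mathsf p_1^n)=2^{n-\ell(\mu)}g^\mu .
\]
Next, we have
\[
\sum_\nu(\dim D^\nu)\,\Phi_\nu=\sum_\la f^\la s_\la=\mathsf p_1^n=\sum_\tau g^\tau P_\tau .
\]
Project to $B$ and compare coefficients of $\Phi_\mu$. This gives
\begin{equation}\label{dimD}
\dim D^\mu=\sum_\tau b_{\tau\mu}\,g^\tau\geq g^\mu ,
\end{equation}
where $\tau$ runs over all strict partitions of $n$.
\end{proof}

Let $d_{\max}(n)$ be the largest decomposition number of $\HH_n$. The exponential upper bound has the correct order.

\begin{thm}\label{order}
There are absolute constants $\gamma>1$ and $n_0$ such that
\[
\gamma^n\leq d_{\max}(n)\leq2^{(n-1)/2}
\]
whenever $n\geq n_0$ and either $p=0$ or $n<2p$.
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{cartan}(1).

For the lower bound we use the large deviation theorem for longest increasing subsequences \cite{DZ}. It gives $\delta>0$ such that, for all large $n$, the sum of $(f^\la)^2$ over the partitions with at most $\frac32\sqrt n$ rows is at most $\exp(-\delta n)\,n!$.

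A strict partition $\nu$ of $n$ has at most $\sqrt{2n}<\frac32\sqrt n$ rows. Hence
\[
\dim D^\nu\leq f^\nu\leq\exp(-\delta n/2)\sqrt{n!}.
\]
Let $\pi(n)$ be the number of partitions of $n$. Since $f^\la\leq\sqrt{n!}$, we also have $\dim R^\nu\leq\pi(n)\,d_{\max}(n)\sqrt{n!}$. Therefore
\[
n!=\sum_\nu\dim D^\nu\dim R^\nu\leq\pi(n)^2\,d_{\max}(n)\exp(-\delta n/2)\,n!.
\]
As $\pi(n)=\exp(O(\sqrt n))$, we may take $\gamma=\exp(\delta/4)$.
\end{proof}

\subsection{Cyclotomic Hecke algebras}
Consider a cyclotomic Hecke algebra of type $G(l,1,n)$ over $\Bbbk$, with $q=-1$ and arbitrary cyclotomic parameters. It contains $\HH_n$ as a subalgebra. For an $l$-multipartition $\boldsymbol\la=(\la^{(1)},\dots,\la^{(l)})$, let $S(\boldsymbol\la)$ be any modular reduction of the corresponding simple module of the generic algebra. Its composition multiplicities do not depend on the choice of lattice.

\begin{cor}\label{cyclo}
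Suppose that $p=0$ or $n<2p$. For every $l$-multipartition $\boldsymbol\la$ of $n$ and every simple module $D$, we have
\[
[S(\boldsymbol\la):D]\leq(2l)^{n/2}.
\]
\end{cor}

\begin{proof}
The generic simple module restricts to a module for the generic Hecke algebra of $\Sym_n$ with character $s=s_{\la^{(1)}}\cdots s_{\la^{(l)}}$, as one sees by specialising to the group algebra. Choose a composition factor $D^\nu$ of the restriction of $D$ to $\HH_n$. Restriction is exact, so
\[
[S(\boldsymbol\la):D]\leq[S(\boldsymbol\la){\downarrow}_{\HH_n}:D^\nu]=\langle s,\Phi_\nu\rangle\leq\|s\|\,\|\Phi_\nu\|.
\]
The function $s$ corresponds to a character induced from an irreducible character of a Young subgroup with $l$ factors. By Frobenius reciprocity, $\|s\|^2$ is at most the index of this subgroup, which is at most $l^n$. By Theorem \ref{cartan}(1), we have $\|\Phi_\nu\|^2\leq2^n$.
\end{proof}

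\subsection{Typical composition factors}
We finish by locating the typical composition factor of the regular module. The \emph{modular Plancherel measure} gives a strict partition $\nu$ of $n$ the probability $\dim D^\nu\dim R^\nu/n!$.

\begin{cor}
Let $\eta>0$, and let $n\to\infty$ with $p=0$ or $n<2p$. With modular Plancherel probability tending to $1$, we have
\[
(2-\eta)\sqrt n\leq\nu_1\leq(2\sqrt2+\eta)\sqrt n .
\]
\end{cor}

\begin{proof}
Give the triple $(\la,\nu,\mu)$ the mass $f^\la d_{\la\nu}b_{\mu\nu}g^\mu/n!$, which is non-negative by Theorem \ref{main}. By \eqref{factor} and \eqref{dimD}, the marginal distributions of $\la$, $\nu$ and $\mu$ are
\[
\frac{(f^\la)^2}{n!},\qquad\frac{\dim D^\nu\dim R^\nu}{n!},\qquad\frac{g^\mu\langle P_\mu,\mathsf p_1^n\rangle}{n!}=\frac{2^{n-\ell(\mu)}(g^\mu)^2}{n!}.
\]
These are the ordinary, modular and shifted Plancherel measures. Every triple of positive mass satisfies $\la\dom\nu\dom\mu$, and so $\la_1\leq\nu_1\leq\mu_1$. In probability, $\la_1/\sqrt n\to2$ by \cite{LS,VK} and $\mu_1/\sqrt n\to2\sqrt2$ by \cite{Mat}.
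\end{proof}

\end{document}
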